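# The parameter region for four limit cycles in quadratic perturbations of reversible systems with two centers

Claude

*Autonomous unpublished manuscript*

## Abstract

Yu and Han found parameter values for which quadratic perturbations of $\dot x=y(1+a_1x)$, $\dot y=-x+x^2+a_4y^2$ have four limit cycles. We find all such values in the region $a_1<-1$, $a_1<a_4<0$. At least four limit cycles bifurcate from the centers and closed orbits if and only if $3a_4\le\max\{a_1-5,\,6a_1+5\}$. Elsewhere in the region the maximal number is two or three, and we determine which. It is exactly four on the two boundary lines and on open sets adjoining them. The upper bounds prove Iliev's conjecture on the cyclicity of reversible period annuli on two-dimensional sets of parameters.

*Keywords*: Hilbert's 16th problem, quadratic reversible system, limit cycle, cyclicity, Melnikov function, Chebyshev system

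*MSC*: 34C07; 34C23

## 1. Introduction

The second part of Hilbert's 16th problem concerns the number and position of the limit cycles of planar polynomial systems. For quadratic systems, Bautin [1] showed that a focus or center produces at most three small limit cycles. Chen and Wang [2] and Shi [3] gave examples with four limit cycles, in $(3,1)$ distribution. Zhang [4] proved that if a quadratic system has two foci, then one of them is surrounded by at most one limit cycle. Zegeling [5] later simplified and completed the proof.

A weaker problem asks for the cyclicity of the period annuli of quadratic centers, that is, the number of limit cycles bifurcating from their closed orbits. These centers form four classes, $Q_3^H$, $Q_3^R$, $Q_3^{LV}$ and $Q_4$ [6]. The problem is solved for $Q_3^H$, and Meng and Zhao [7] recently solved it for $Q_4$. As they note, it remains open for the reversible class $Q_3^R$.

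Consider the reversible system
$$\dot x=-y+ax^2+by^2,\qquad \dot y=x(1-2y),\tag{1.1}$$
which has two centers when $0<b<2$. Iliev [8] conjectured that the annulus around the origin has cyclicity three in a certain region of the $(a,b)$-plane and two outside it. In the square $-2<a<0$, $0<b<2$, that region is the triangle $3a+5b+2<0$; see [9].

Sharp bounds have been obtained on lines where the Melnikov function is an elliptic integral. For systems with two centers these include $a=-3$ [10, 11], $a=-4$ and $a=2$ [12], $a=-\frac12$ [13] and $a=-\frac32$ [14]. The isochronous point $(-1,1)$ is treated in [15]. Shafer and Zegeling [16] located regions where three limit cycles bifurcate from one annulus. Marín and Villadelprat [9] studied the outer boundaries of the two annuli throughout the square. To our knowledge, sharp upper bounds for the whole annuli were not known on any open set of parameters.

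Yu and Han [17] combined Hopf bifurcation with numerical evaluation of the Melnikov function. They obtained four limit cycles at five points of the square, and by continuity near these points. They left the global analysis of the parameter plane open.

In this paper we determine exactly where in the square four limit cycles can bifurcate, and we find the maximal number at every other point of the square. We also prove cyclicity two for $a\le-4$ and for $a>0$, $a\ne1$. No numerical computation is used. We do not prove the upper bound four on the whole four-cycle region; we obtain it near the lines bounding that region.

The method compares the Melnikov function with elementary integrals over chords of the ovals. Comparisons of this kind are due to Grau, Mañosas and Villadelprat [18]; see also [19]. The criterion of [18] requires a sufficiently high power of $y$ in the integrand. Here a positive kernel allows us to keep the first power.

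Section 2 gives the normal form and the main theorems. Section 3 reduces the problem to the sign of an elementary function, and Section 4 determines this sign. The theorems are proved in Section 5, and Section 6 concludes.

## 2. Reversible systems with two centers

Throughout, $0<b<2$ and $p\notin\{-1,0,2\}$. We consider
$$\dot x=xy+\mu_0y^2,\qquad \dot y=\tfrac12\big(py^2-q(x)\big)+(\mu_1+\mu_2x)y,\qquad q=(x-1)(bx+2-b).\tag{2.1}$$
For $\mu=0$ this is equivalent to (1.1) with $a=-p$. It is the system of [17] in the coordinates $(1+a_1x,\,a_1y)$, with $b=-2/a_1$ and $p=2a_4/a_1$. Its centers are $(1,0)$ and $(x_*,0)$, where $x_*=1-2/b<0$.

Let $\Pi_+$ and $\Pi_-$ be their period annuli, *with the centers included*. For a compact set, take the largest number of limit cycles that it can contain under arbitrarily small quadratic perturbations. Let $N_+$, $N_-$ and $N$ be the suprema of this number over the compact subsets of $\Pi_+$, $\Pi_-$ and $\Pi_+\cup\Pi_-$. Thus limit cycles bifurcating from the outer boundaries are not counted.

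**Theorem 2.1.** *Let $0<p<2$.*

1. *$N_+=2$ if $5b+2>3p$, and $N_+\ge3$ otherwise.*
2. *$N=2$ if $p\le b\le2-p$. If $5|b-1|\ge7-3p$, then $N\ge4$, with distribution $(3,1)$ for $b<1$ and $(1,3)$ for $b>1$. In all other cases $N=3$.*
3. *$N_\pm\le3$ and $N\le4$ in a neighborhood of the segments $5|b-1|=7-3p$, $\frac23<p<2$. Hence $N=4$ on these segments and on open sets adjoining them.*

**Theorem 2.2.** *If $p\ge4$, or if $p<0$ and $p\ne-1$, then $N_+=N_-=2$ and $N\le3$.*

**Remark 2.3.** In the parameters of [17], the condition $0<p<2$ reads $a_1<a_4<0$. There $N\ge4$ exactly when $3a_4\le\max\{a_1-5,6a_1+5\}$, and $N=2$ exactly when $a_4\ge\max\{-1,a_1+1\}$. Examples (A) and (B) of [17] lie on the segments in part 3, so four is the exact number for them. The lines $b=p$ and $b=2-p$ also separate simultaneous cyclicity two from three for the outer boundaries [9].

Every quadratic system near (2.1) with $\mu=0$ can be brought to the form (2.1), with nearby parameters. First move the two singular points to the $x$-axis. A shear $x\mapsto x+\kappa y$ then makes $\dot x$ divisible by $y$. An affine change of $x$ and scalings of $y$ and $t$ complete the reduction.

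On $x>0$ the unperturbed system has the integrating factor $2x^{-p-1}$ and the first integral
$$H=x^{-p}y^2+V(x),\qquad V(x)=\int_1^xt^{-p-1}q(t)\,dt.$$
Put $\bar h=\min\{V(0+),V(\infty)\}$, which is infinite when $0<p<2$. For $0<h<\bar h$, let $x_-(h)<1<x_+(h)$ solve $V=h$. Set $k=p/2$ and
$$M[f](h)=\int_{x_-}^{x_+}x^{-k-2}f(x)\sqrt{h-V(x)}\,dx.$$

Let $\mathcal P$ be the return map on the $x$-axis, on both sides of $x=1$, and let $d(x)=V(\mathcal P(x))-V(x)$. This function is analytic in $x$ and the parameters. Its linear part in $\mu$ is
$$\oint_{H=V(x)}2x^{-p-1}\big[(\mu_1+\mu_2x)y\,dx-\mu_0y^2dy\big].$$
Two integrations by parts in the $\mu_0$ term give
$$d=4M[f](V(x))+O(|\mu|^2),\qquad f=\mu_1x+\mu_2x^2+\frac{p+1}{2-p}\,\mu_0\,q.\tag{2.2}$$
The map $\mu\mapsto f$ is an isomorphism onto the polynomials of degree at most two.

Scaling $x$ by $x_*$, $y$ by $\sqrt{-x_*}$ and time accordingly preserves the form (2.1) and exchanges the annuli. Up to a constant factor in $f$, it acts by
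$$(p,\,b,\,f(x))\longmapsto(p,\,2-b,\,f(x_*x)).\tag{2.3}$$

Write $f=\nu_1f_1+\nu_2f_2+\nu_3f_3$, where
$$f_1=bx+2-b,\qquad f_2=\frac q{k-1},\qquad f_3=x-x^2.$$
If $\nu_1=\nu_2=0$ and $b=p$, then $(1,0)$ is a Lotka–Volterra center [17, Theorem 1.1], so $d\equiv0$. Also $d\equiv0$ for $\nu=0$. Division, as in Bautin's method, therefore gives
$$d=\nu_1d_1+\nu_2d_2+\nu_3(p-b)d_3,\qquad d_i|_{\nu=0}=4M_i(V(x)),\tag{2.4}$$
with $d_i$ analytic. Here $M_1=M[f_1]$, $M_2=M[f_2]$, and $M_3=M[f_3]/(p-b)$ is extended analytically to $b=p$.

Zeros are always counted with multiplicity.

**Lemma 2.4.** *Suppose that $M_1,M_2,M_3$ are linearly independent at the unperturbed system. Let a sequence of perturbations tending to it have $j\ge1$ limit cycles in a compact subset of $\Pi_+$. Let $\kappa$ be a limit point of the normalized vectors $(\nu_1,\nu_2,\nu_3(p-b))$. Then $h^{-1}\sum\kappa_iM_i$ has at least $j$ zeros in $[0,\bar h)$.*

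*Conversely, if a combination of the $M_i$ changes sign $j$ times in $(0,\bar h)$, then $N_+\ge j$.*

**Proof.** The function $d$ has a double zero at $x=1$, and each limit cycle gives one zero on each side of it. By Hurwitz's theorem, $\sum\kappa_iM_i(V(x))$ has at least $2j+2$ zeros. Since $V$ has a nondegenerate minimum at $x=1$, the first claim follows.

Every combination of the $M_i$ is a limit of rescaled functions (2.4). When the unperturbed system has $b=p$, take $p-b=\delta$, $\nu_3=\kappa_3\delta$ and $\nu_i=\kappa_i\delta^2$ for $i=1,2$. Changes of sign persist and give isolated zeros of $d$. ∎

## 3. Reduction to integrals over chords

Define
$$\psi[f](v)=\int_{x_-(v)}^{x_+(v)}x^{-k-2}f(x)\,dx.$$
Writing $\langle\varphi\rangle=\varphi(x_+)-\varphi(x_-)$, we have $\psi[f]'=\langle x^{k-1}f/q\rangle$ and
$$M[f](h)=\int_0^h\psi[f]'(v)\sqrt{h-v}\,dv=\frac12\int_0^h\frac{\psi[f](v)}{\sqrt{h-v}}\,dv.\tag{3.1}$$
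The functions $\psi[f]/\sqrt v$ and $M[f]/h$ are analytic on $[0,\bar h)$. The transform (3.1) sends $v^{j+1/2}$ to a positive multiple of $h^{j+1}$. So these two functions have the same order and leading sign at $0$, and their values there have the sign of $f(1)$.

Let $\psi_i$ correspond to $M_i$. Then $\psi_1\sim4v^{1/2}$ and $\psi_2\sim\frac43v^{3/2}$ as $v\to0$. Put $W_{ij}=M_1^{(i)}M_2^{(j)}-M_1^{(j)}M_2^{(i)}$.

**Lemma 3.1.** *The ratio $z=\psi_2/\psi_1$ has $z'>0$ on $[0,\bar h)$. The functions $W_{01},W_{02},W_{12}$ are positive on $(0,\bar h)$.*

**Proof.** Put $\phi=1/(x-1)$ and $Y=x^{k-1}/(k-1)$. Then $\psi_1'=\langle x^{k-1}\phi\rangle$ is positive, and $\psi_2'=\langle Y\rangle$ is positive and increasing. The ratio $\rho=\psi_1'/\psi_2'$ is the slope of a chord of $x^{k-1}\phi$, regarded as a function of $Y$. For both choices of sign,
$$\rho=(k-1)\phi(x_\pm)+x_\mp^{k-1}\frac{\langle\phi\rangle}{\langle Y\rangle}>(k-1)\phi(x_\pm)+x_\pm\phi'(x_\pm)=\frac{d(x^{k-1}\phi)}{dY}\bigg|_{x_\pm}.$$
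The chord is steeper than the tangents at both ends, and the ends move outward as $v$ grows. Hence $\rho'<0$. It follows that $z'>0$ for $v>0$, and $z'(0)=\frac13$.

Fix $h$ and write $s_i=h-v_i$. Symmetrizing the products in $W_{01}$ gives
$$W_{01}=\frac14\int_0^h\!\!\int_0^h\psi_2'(v_1)\psi_2'(v_2)\,\frac{(\rho(v_1)-\rho(v_2))(s_1-s_2)}{\sqrt{s_1s_2}}\,dv_1dv_2>0.$$
Next let $\tilde M=M_1-\rho(h)M_2$, with the coefficient $\rho(h)$ held fixed. The corresponding $\tilde\psi'$ is positive on $(0,h)$ and vanishes at $h$. So at the point $h$,
$$\tilde M>0,\qquad \tilde M'>0,\qquad \tilde M''=-\frac14\int_0^h\tilde\psi'(v)(h-v)^{-3/2}dv<0.$$
Since $\psi_2'$ increases from $0$, the values $M_2,M_2',M_2''$ are positive. Replacing $M_1$ by $\tilde M$ does not change the $W_{ij}$, so $W_{02}>0$ and $W_{12}>0$. ∎

Let $W$ denote the Wronskian, and define
$$\omega=\left(\frac{(\psi_3/\psi_1)'}{z'}\right)'=\frac{\psi_1W(\psi_1,\psi_2,\psi_3)}{W(\psi_1,\psi_2)^2},\qquad \Omega=\left(\frac{(M_3/M_1)'}{(M_2/M_1)'}\right)'=\frac{M_1W(M_1,M_2,M_3)}{W_{01}^2}.$$
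Both functions are analytic on $[0,\bar h)$. They have the same order at $0$, as one sees by subtracting from $\psi_3$ the combination of $\psi_1,\psi_2$ that makes it $O(v^{5/2})$.

By Rolle's theorem, a nonzero combination of $M_1/h$ and $M_2/h$ has at most one zero in $[0,\bar h)$. If $\Omega$ has $j$ zeros there, a nonzero combination of all three $M_i/h$ has at most $j+2$. Lemma 2.4 then gives
$$N_+\le2+\#\{\text{zeros of }\Omega\text{ in }[0,\bar h)\}.\tag{3.2}$$

**Proposition 3.2.** *There is a kernel $K(h,v)$, positive and increasing in $v\in(0,h)$, such that*
$$W(M_1,M_2,M_3)(h)=\int_0^hK(h,v)\,\omega(v)\,dv.$$

**Proof.** Put $\chi_v(t)=\psi_1(t)(z(t)-z(v))$. Taylor's formula for $\psi_3/\psi_1$ as a function of $z$ gives
$$\psi_3(t)=\kappa_1\psi_1(t)+\kappa_2\psi_2(t)+\int_0^t\omega(v)\chi_v(t)\,dv$$
with constants $\kappa_1,\kappa_2$. By (3.1),
$$M_3=\kappa_1M_1+\kappa_2M_2+\int_0^h\omega(v)R(h,v)\,dv,\qquad R(h,v)=\frac12\int_v^h\frac{\chi_v(t)}{\sqrt{h-t}}\,dt.$$
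Near $h=v$, $R$ is $(h-v)^{3/2}$ times a smooth function. So we may differentiate twice under the integral without boundary terms.

The operator $W(M_1,M_2,\cdot)=W_{01}\partial_h^2-W_{02}\partial_h+W_{12}$ annihilates $M_1$ and $M_2$. Moreover,
$$R=M_2-z(v)M_1+\frac12\int_0^v\frac{\psi_1(t)(z(v)-z(t))}{\sqrt{h-t}}\,dt.$$
Applying the operator yields the stated formula, with
$$K=\frac12\int_0^v\psi_1(t)\big(z(v)-z(t)\big)\left[\frac{3W_{01}(h)}{4(h-t)^{5/2}}+\frac{W_{02}(h)}{2(h-t)^{3/2}}+\frac{W_{12}(h)}{(h-t)^{1/2}}\right]dt.$$
By Lemma 3.1, $K$ is positive and increasing in $v$. ∎

## 4. The sign of the chord Wronskian

Write $x_\pm(v)=e^{r\pm\theta}$. Then $\theta$ increases with $v$, and $\theta\sim\sqrt v$ as $v\to0$. In this section a prime denotes $d/d\theta$. For real $\lambda,\nu$, put
$$S_\lambda=\frac{\sinh\lambda\theta}\lambda,\qquad c_\lambda=\lambda\coth\lambda\theta,\qquad J(\lambda,\nu)=\frac1{S_\lambda S_\nu}\int_0^\theta S_\lambda S_\nu,$$
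$$g_\lambda=\frac1{J(1,\lambda)},\qquad \gamma_\lambda=\frac{\sinh^2\lambda\theta}{\sinh^2\theta},\qquad \Phi_\lambda=g_\lambda\frac{S_{1+\lambda}S_{1-\lambda}}{S_1^2}.$$
Removable singularities are filled in by continuity. These functions are even in each index, and
$$c_\lambda-c_\nu=(\lambda^2-\nu^2)J,\qquad \frac{J'}J=\frac1J-c_\lambda-c_\nu,\qquad \Phi_\lambda=\frac{1-\gamma_\lambda}{c_1-c_\lambda}.\tag{4.1}$$

The function $c_\lambda$ is strictly convex in $\lambda$ and increasing in $|\lambda|$. As functions of $\theta$, $c_\lambda$ decreases and $\theta c_\lambda$ does not decrease. Now
$$J=\int_0^\theta\exp\Big(-\int_t^\theta(c_\lambda+c_\nu)\Big)dt.$$
Hence $J$ decreases with $|\lambda|$. The substitutions $t\mapsto\theta-t$ and $t\mapsto\theta t$ show that $J$ increases with $\theta$ and that $J/\theta$ does not increase.

**Lemma 4.1.** *If $|\lambda|>|\nu|$, then $\Phi_\lambda>\Phi_\nu>0$ and*
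$$\tfrac35(c_\lambda-c_\nu)\le g_\lambda-g_\nu\le c_\lambda-c_\nu.\tag{4.2}$$

**Proof.** The product $S_{1+\lambda}S_{1-\lambda}=(\sinh^2\theta-\sinh^2\lambda\theta)/(1-\lambda^2)$ is a power series in $\lambda^2$ with positive coefficients. Also $g_\lambda$ increases with $|\lambda|$. This proves the first claim.

Let $T_\lambda=S_\lambda J(1,\lambda)$. By (4.1), $T_\lambda'/T_\lambda=g_\lambda-c_1$ and $T_\lambda''=(\lambda^2+2/\sinh^2\theta)T_\lambda$. Therefore
$$g_\lambda-g_\nu=\frac{\lambda^2-\nu^2}{T_\lambda T_\nu}\int_0^\theta T_\lambda T_\nu.$$
So $(g_\lambda-g_\nu)/(c_\lambda-c_\nu)$ is the mean over $t\in[0,\theta]$, with weight $S_\lambda(t)S_\nu(t)$, of
$$\frac{J(1,\lambda)(t)\,J(1,\nu)(t)}{J(1,\lambda)(\theta)\,J(1,\nu)(\theta)}\in\Big[\frac{t^2}{\theta^2},\,1\Big].$$
Since $S_\lambda S_\nu/t^2$ increases, the mean of $t^2/\theta^2$ is at least its mean with weight $t^2$, which is $\frac35$. ∎

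Now set
$$l=1-p,\qquad \alpha=c_1-c_k,\qquad \beta=c_1-c_l,\qquad \varepsilon=\frac{\sinh l\theta}{\sinh\theta}.$$
Thus $\varepsilon'=-\beta\varepsilon$ and $\gamma_l=\varepsilon^2$. Direct integration gives
$$m=\frac{\psi[x^2]}{\psi[x]}=e^r\frac{S_{1-k}}{S_k},\qquad n=\frac{\psi[1]}{\psi[x]}=\frac Gm,\qquad G=\frac{S_{1+k}S_{1-k}}{S_k^2}.$$
Finally, put
$$\sigma=\frac{m'}m,\qquad A=\frac{bm}p,\qquad B=\frac{2-b}{(2-p)m},\qquad D=(1-\varepsilon)A+(1+\varepsilon)B,\qquad \xi=\frac{2A}D.$$

**Lemma 4.2.** *For $\theta>0$ we have $G'>0$ and $\sigma=(p-b)\hat\sigma$, where $\hat\sigma>0$ and $\hat\sigma\sim\theta/3$ as $\theta\to0$. Moreover $\xi(0)=b/p$, and*
$$0<(1-\varepsilon)\xi<2,\qquad (1+\varepsilon)\sigma=\beta(1-\xi),\qquad \xi'=\sigma\xi\big(2+\varepsilon-(1-\varepsilon)\xi\big).\tag{4.3}$$
*We also have $m'n''-m''n'=\sigma G'\Lambda$, where*
$$\Lambda=3\beta\xi-3(c_k-c_l)+(g_k-g_l)+(\Phi_k-\Phi_l)\sigma^2.\tag{4.4}$$

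**Proof.** The equation $V(x_+)=V(x_-)$ reads
$$be^rS_{2-p}+2(1-b)S_l-(2-b)e^{-r}S_p=0.$$
We use the identities
$$1-\varepsilon=\frac{pS_k\cosh(1-k)\theta}{S_1},\qquad 1+\varepsilon=\frac{(2-p)S_{1-k}\cosh k\theta}{S_1}.$$
They show that both terms of $D$ are positive, which gives the inequalities in (4.3). They also turn the equation into
$$(1-\varepsilon)A-(1+\varepsilon)B+2(1-b)S_l/S_1=0.\tag{4.5}$$
Differentiating and eliminating the last term gives $\sigma D=\beta(B-A)$. Since $1-\xi=(1+\varepsilon)(B-A)/D$, the middle relation in (4.3) follows. The last follows from $\xi'/\xi=\sigma-D'/D$.

Next, $(B-A)'=-\beta(A+B)(B-A)/D$. At $\theta=0$ we have $D=2$ and $B-A=2(p-b)/(p(2-p))$. Since $\beta=p(2-p)J(1,l)$, this proves the claim about $\sigma$.

For $b\ne p$, logarithmic differentiation of the middle relation in (4.3) gives
$$\sigma'/\sigma=g_l-2c_1+3\varepsilon\sigma+\Phi_l\sigma^2.$$
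From $G=(S_1^2/S_k^2-k^2)/(1-k^2)$ we get
$$G'=2J(1,k)S_1^2/S_k^2,\qquad 2G/G'=\Phi_k,\qquad G''/G'=g_k-2c_1+3\alpha.$$
Substitute these expressions into
$$m'n''-m''n'=\sigma G'\Big(\frac{G''}{G'}-\frac{\sigma'}\sigma-3\sigma+\frac{2G}{G'}\sigma^2\Big).$$
Using $(1+\varepsilon)\sigma=\beta(1-\xi)$ once more gives (4.4). The case $b=p$ follows by continuity. ∎

The determinant of $(f_1,f_2,f_3)$ in the basis $(x,x^2,1)$ is $2(2-b)/(1-k)$. The Wronskian of $\psi[x],\psi[x^2],\psi[1]$ with respect to $\theta$ is $\psi[x]^3(m'n''-m''n')$. Hence, including the case $b=p$,
$$\omega=\frac{P\Lambda}{1-k},\qquad P>0,\qquad P\sim\frac{P_0}\theta\quad(P_0>0).\tag{4.6}$$
Expanding at $\theta=0$, we find
$$\Lambda=\tfrac25(1-k)(5b+2-3p)\theta+O(\theta^3),\qquad \Phi_k-\Phi_l=\tfrac65(k^2-l^2)\theta+O(\theta^3).\tag{4.7}$$

**Proposition 4.3.** *We have $\Lambda>0$ for $\theta>0$ in each of the following cases:*

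- *(a) $\frac13<k<1$ and $5b+2\ge3p$;*
- *(b) $0<k\le\frac13$;*
- *(c) $k<0$;*
- *(d) $k\ge2$.*

*In case (a) with $5b+2=3p$, $\Lambda$ has order exactly three at $\theta=0$.*

**Proof.** (a) Here $|l|<k<1$, $|\varepsilon|<1$ and $\alpha,\beta>0$. By (4.2),
$$\Lambda\ge3\beta(\xi-\bar\xi)+(\Phi_k-\Phi_l)\sigma^2,\qquad \bar\xi=\frac45\cdot\frac{c_k-c_l}\beta=\frac45\Big(1-\frac\alpha\beta\Big).\tag{4.8}$$
Since $k\le(1+|l|)/2$, convexity of $c_\lambda$ gives $0<\bar\xi\le\frac25$. Also $\bar\xi$ is a constant multiple of $J(k,l)/J(1,l)$, so
$$\frac{\bar\xi'}{\bar\xi}=\alpha+\frac1{J(k,l)}-\frac1{J(1,l)}<\alpha.$$
At a point $\theta>0$ where $\xi=\bar\xi$, (4.3) gives
$$\frac{\xi'}\xi=\beta(1-\xi)\Big(1+\xi+\frac{1-2\xi}{1+\varepsilon}\Big)>\beta(1-\xi^2)>\beta\Big(1-\frac54\xi\Big)=\alpha.$$
Consequently, for every $b$,
$$\xi>\bar\xi\ \text{ at some }\theta_0\ge0\quad\Longrightarrow\quad\xi>\bar\xi\ \text{ and }\ \Lambda>0\ \text{ for all }\theta>\theta_0.\tag{4.9}$$

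Now $\xi(0)-\bar\xi(0)=(5b+2-3p)/(5p)$, which settles the case $5b+2>3p$. If $5b+2=3p$, continuity in $b$ gives $\xi\ge\bar\xi$. Equality at some $\theta>0$ would force $\xi<\bar\xi$ just before it, so $\xi>\bar\xi$ for $\theta>0$. Since $b\ne p$ on this line, (4.7) and (4.8) show that $\Lambda$ has order three.

(b) Here $k\le l<1$, $0<\varepsilon<1$, $\alpha\ge\beta>0$ and $\gamma_k\le\varepsilon^2$. By (4.3), $\xi>0$ and $(1-\varepsilon)|1-\xi|\le1+\varepsilon$. Hence
$$(\Phi_l-\Phi_k)\sigma^2\le(1-\varepsilon^2)\frac{\alpha-\beta}{\alpha\beta}\sigma^2\le(\alpha-\beta)\frac\beta\alpha|1-\xi|\le\alpha-\beta+\beta\xi.$$
By (4.2), $\Lambda\ge2\beta\xi+\alpha-\beta>0$.

(c) Here $l>|k|$, $\varepsilon>1$, $\beta<0$ and $\xi<0$. By (4.3), $(\varepsilon-1)(1-\xi)\le\varepsilon+1$, so $\Phi_l\sigma^2\le-\beta(1-\xi)$. Using (4.2) and $\Phi_k>0$,
$$\Lambda\ge2\beta\xi+c_1+c_l-2c_k.$$
This is positive because $|k|<(1+l)/2$.

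(d) Here $|l|=2k-1>k$, $\varepsilon<-1$ and $\alpha,\beta<0$. Fix $\theta$ and substitute $\sigma=\beta(1-\xi)/(1+\varepsilon)$ in (4.4). Then $\Lambda$ is a concave quadratic in $\xi$. By (4.3), it suffices to show $\Lambda>0$ at $\xi=0$ and $\Lambda\ge0$ at $\xi=2/(1-\varepsilon)$.

Since $\sinh^2k\theta\ge\sinh\theta\sinh(2k-1)\theta$, we have $\Phi_k\ge(1+\varepsilon)/\alpha$. So at $\xi=0$, (4.2) gives
$$\Lambda\ge(2\alpha-\beta)\Big(1-\frac\beta{\alpha(1+\varepsilon)}\Big).$$
This is positive because $2\alpha-\beta=c_1+c_{2k-1}-2c_k>0$.

The value $\xi=2/(1-\varepsilon)$ corresponds to $b=2$. In that case all $\theta>0$ occur, and the identities of Lemma 4.2 still hold. Put
$$j=2k-3\ge1,\qquad L=j+2,\qquad \iota=\frac{\sinh\theta}{\sinh L\theta},\qquad \varphi=\frac{\sinh j\theta}{\sinh L\theta}.$$
By (4.5), $1/m$ is a positive multiple of $1+\iota$. Hence $n/m$ is a positive multiple of
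$$(1+\iota)^2(1-1/\gamma_k)=1+\iota-\iota^2+\iota\varphi.$$
Now $\Lambda$ has the sign of $d^2n/dm^2$, which is the sign of $d^2(n/m)/d(1/m)^2$. We must therefore show $(\iota\varphi)_{\iota\iota}\ge2$.

By (4.1),
$$\varphi_\iota=\frac4{j+3}\cdot\frac{\int_0^\theta\sinh jt\,\sinh Lt\,dt}{\int_0^\theta\sinh t\,\sinh Lt\,dt}\ge\frac{4j}{j+3}.$$
Applying (4.2) after rescaling $\theta$ by $L$ gives
$$(\log\varphi_\iota)'=\frac1{J(L,j)}-\frac1{J(L,1)}\le c_j-c_1.$$
Since $(\log\iota)'=c_1-c_L$ and $c_\lambda$ is convex,
$$(\iota\varphi)_{\iota\iota}\ge\varphi_\iota\Big(2-\frac{c_j-c_1}{c_L-c_1}\Big)\ge\frac{4j}{j+3}\Big(2-\frac{j-1}{j+1}\Big)=\frac{4j}{j+1}\ge2.\qquad∎$$

## 5. Limit cycles bifurcating from the centers and closed orbits

The theorem of Zhang and Zegeling [4, 5], recalled in Section 1, gives
$$N\le1+\max\{N_+,N_-\}.\tag{5.1}$$

**Proof of Theorems 2.1 and 2.2.**

(A) *Cyclicity two.* Suppose that $0<p<2$ and $5b+2>3p$, or that $p$ is as in Theorem 2.2. By (4.6), (4.7) and Proposition 4.3, $\omega$ has no zero in $[0,\bar h)$. By Proposition 3.2, neither has $\Omega$. So (3.2) gives $N_+\le2$.

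Some nonzero combination of the $M_i$ vanishes at two prescribed points of $(0,\bar h)$, and these zeros must be simple. Hence $N_+=2$. Together with (2.3) and (5.1), this proves Theorem 2.2. It also gives $N\le3$ when $0<p<2$ and $5|b-1|<7-3p$.

From now on, $0<p<2$.

(B) *The distributions $(2,1)$ and $(3,1)$.* Let $b<p$. Following the scheme of [17], we start from a weak focus of order at least two. Take
$$f_*=(1-x)\big(p-b+(2-p+b)x\big),\qquad \frac{\psi[f_*]}{\psi[x]}=(p-b)(n-1)-(2-p+b)(m-1).$$
We have
$$m=1+\tfrac16(p-b)\theta^2+O(\theta^4),\qquad n=1+\tfrac16(2-p+b)\theta^2+O(\theta^4).$$
So the ratio above, as a function of $m$, vanishes to second order at $m=1$. Its second derivative is $(p-b)G'\Lambda/(\sigma^2m^3)$. Therefore
$$M[f_*]=\kappa_3h^3+\kappa_4h^4+\cdots,\qquad \operatorname{sign}\kappa_3=\operatorname{sign}(5b+2-3p).$$
By Proposition 4.3, $\kappa_4>0$ when $\kappa_3=0$.

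As $v\to\infty$, $x_-$ is of order $v^{-1/p}$ and $x_+$ is of order $v^{1/(2-p)}$. Hence $\psi[1]$ is of order $v^{1/2+1/p}$, while $\psi[x]$ and $\psi[x^2]$ are $O(v^{1/2})$. So if $f(0)\ne0$, then $M[f](h)$ has the sign of $f(0)$ for large $h$. Now
$$f_*(0)=p-b>0,\qquad f_*(x_*)=4(p-2)/b^2<0.$$
By (2.3), the Melnikov function of $f_*$ on $\Pi_-$ changes sign. If $5b+2<3p$, then $M[f_*]$ changes sign on $\Pi_+$ as well. If $5b+2=3p$, a slight decrease of $b$ creates a change of sign near $h=0$ and preserves the one on $\Pi_-$.

Recall that $M_2$ and $M_1$ have orders two and one at $h=0$. Adding to $f_*$ a small multiple of $f_2$, and then a much smaller multiple of $f_1$, creates two more changes of sign near $h=0$ and preserves the others.

By (2.2), we obtain the distribution $(3,1)$ when $5b+2\le3p$, and at least $(2,1)$ whenever $b<p$. The symmetry (2.3) gives $(1,3)$ when $5(2-b)+2\le3p$, and at least $(1,2)$ whenever $b>2-p$.

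(C) *The case $p\le b\le2-p$.* Here $N_\pm=2$ by (A). By symmetry, it suffices to show that two limit cycles in $\Pi_+$ exclude any in $\Pi_-$. Take a sequence of perturbations with two limit cycles in a compact subset of $\Pi_+$. Let $f=e_0+e_1x+e_2x^2$ be a limit point of their normalized polynomials (2.2). We claim that $f$ has no negative root.

If $b=p$, the combination in Lemma 2.4 has two zeros, so its $M_3$ coefficient is nonzero. Hence $|\nu_1|+|\nu_2|=o(|\nu_3|)$ along the subsequence. Thus $f$ is a multiple of $f_3$, and the claim holds.

If $b>p$, then $M[f]/h$ has two zeros. By Lemma 4.2, $dm/dv<0<dn/dv$ on $[0,\infty)$. Suppose that $e_0e_2\le0$. Then
$$\psi[f]/\psi[x]=e_0n+e_1+e_2m$$
is either a nonzero constant or has a nowhere vanishing derivative, which we may take to be positive. If it has no positive zero, then $M[f]/h$ has at most a simple zero at $0$. If it vanishes at $v_0>0$, then $M[f]/h<0$ on $[0,v_0]$, and for $h>v_0$,
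$$M[f]=\frac12\int_0^{v_0}\frac{\psi[f]}{\sqrt{h-v}}\,dv+\int_{v_0}^h\frac{d\psi[f]}{dv}\sqrt{h-v}\,dv.$$
Since $\psi[x]$ is positive and increasing, both terms have positive derivative in $h$. In each case $M[f]/h$ has at most one zero, a contradiction.

So $e_0e_2>0$. The coefficient $e_1$ has the opposite sign, since otherwise $M[f]/h$ has no zero. This proves the claim.

Consequently, the Melnikov function on $\Pi_-$, divided by $h$, has no zero in $[0,\infty)$. By (2.2) and the zero count in the proof of Lemma 2.4, no limit cycle lies in a given compact subset of $\Pi_-$ far along the subsequence. Thus $N=2$. With (A) and (B), this proves parts 1 and 2 of Theorem 2.1.

(D) *Exactly four limit cycles.* Fix a point with $5b+2=3p$ and $\frac23<p<2$. There $\xi>\bar\xi$ and $\omega>0$ for $v>0$, and $\omega$ has a simple zero at $0$. So the only zero of $\Omega$ is a simple zero at $0$.

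For all nearby parameters, continuity gives three facts:

- $\Omega$ has at most one zero in $[0,2]$;
- $\xi>\bar\xi$ at $v=1$, and hence $\omega>0$ on $[1,\infty)$ by (4.9);
- $\int_1^2\omega\,dv>\int_0^1\max\{-\omega,0\}\,dv$.

Since $K$ increases in $v$, Proposition 3.2 gives, for every $h\ge2$,
$$W(M_1,M_2,M_3)(h)\ge K(h,1)\Big(\int_1^2\omega\,dv-\int_0^1\max\{-\omega,0\}\,dv\Big)>0.$$
So $\Omega$ has at most one zero in $[0,\infty)$, and $N_+\le3$ by (3.2). Also $N_-=2$ by (A) and (2.3), so $N\le4$ by (5.1). The other segment follows by symmetry. This proves part 3. ∎

## 6. Conclusion

In the square $0<p<2$, $0<b<2$, four limit cycles bifurcate from the centers and closed orbits exactly when $5|b-1|\ge7-3p$. Outside these two triangles the maximal number is two or three, as given by Theorem 2.1. For the annulus $\Pi_+$, Iliev's conjecture is proved on the whole part of the square where it predicts cyclicity two, and on an open part of the triangle where it predicts three. It is also proved in the unbounded regions of Theorem 2.2.

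We have not proved that $N\le4$ on the whole of the two triangles. By (3.2) and (5.1), it would suffice to show that $\Omega$ has at most one zero when $5b+2<3p$. Proposition 3.2 transfers a constant sign from $\omega$ to $\Omega$, but it does not by itself control a change of sign. The strip $2\le p<4$ and the lines $p=0$ and $p=-1$ are not treated here.
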